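\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\begin{document}
\title{Surface Phason--Polaritons below the Bulk Continuum
of Charge Density Wave Films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The surface modes of a charge density wave (CDW) film with chains in the
film plane are classified with retardation and phason dispersion both
retained. Direction of propagation, polarization, and thickness are
arbitrary. At each wave vector a half space carries at most one strictly
bound surface mode and a film at most two. Necessary and sufficient
conditions for their existence are derived. They reveal a surface branch
which local optics misses. It lies below the bulk continuum and, at an
unpinned surface, is present for any non--zero transverse stiffness of the
CDW. Unlike the known surface phason--polaritons, it has no upper
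cut--off in wave number, occurs for every dielectric constant of the
embedding medium, and survives the neglect of retardation. Its binding is
weak under an ordinary dielectric and strong under a metal, where its
frequency is found in closed form. The infinite series of guided waves is
replaced by a finite number of modes, which is counted. Damping by
quasi--particles is evaluated for the metal covered surface.
\end{abstract}

\vspace{0.5cm}
\hspace{0.4cm}Keywords: A. thin films, D. charge density waves,
D. dielectric response.

\section{Introduction}

A quasi one--dimensional conductor with a charge density wave (CDW) is far
more polarizable along its chains than across them. The collective mode
behind this response is the phason [1,2], whose coupling to light was
worked out in [3]. Between the pinning frequency $\omega_0$ and the
longitudinal optical frequency $\omega_{LO}$, the dielectric function
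along the chains is negative while the transverse one, $\epsilon_t$, is
positive. In present terminology the CDW is a hyperbolic medium.

Wonneberger and Lamche [4] studied a CDW film in a medium of dielectric
constant $\epsilon_{00}$. They took P--polarized waves running along the
chains and dropped the wave number dependence of the response. Their two
surface branches occupy a finite interval of wave numbers, require
$\epsilon_t>\epsilon_{00}$, and disappear without retardation. They are
accompanied by infinitely many guided waves.

The local theory has by now been developed much further. The uniaxial half
space, which supports Dyakonov waves at oblique directions [5], was solved
algebraically for all directions and all signs of the dielectric functions
by Golenitskii [6]. In the hyperbolic range just described,
$\epsilon_t>\epsilon_{00}$ remains necessary. The dispersion relation of a
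biaxial slab is given in [7], and bounds on the number of surface waves of
local media in [8].

Spatial dispersion is known to add a partial wave [9], to make surface
polaritons leaky [10], and to cut off the large wave numbers of hyperbolic
media [11]. Related Coulomb surface modes occur in superlattices, where a
dielectric mismatch splits them off a bulk band [12], and in
ferroelectrics [13]. Non--retarded surface phasons at temperatures where
quasi--particle screening dominates were considered in [3] (cf.\ Sec.~5.1
of [4]).

Here we solve the model of [4] with the phason dispersion kept and for all
directions in the film plane. The transverse stiffness of the CDW is a
singular perturbation. It creates a surface branch that is subject to none
of the three restrictions found in [4]. We prove that it is the only
strictly bound surface branch and determine when it exists. To our
knowledge, neither the branch nor this classification has been given
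before. Our tools are the Birman--Schwinger way of counting eigenvalues
[14] and the fact that a weak attraction binds in one dimension [15].

Surfaces covered by a metal electrode offer the best prospect for an
observation, because the separation from the bulk modes is then large.

\section{Basic Theory}

The film fills $|y|<d$ and the chains point along $x$. All fields vary as
$\exp[i(qx+sz-\omega t)]$ with $Q^2=q^2+s^2>0$. In the film,
$D_y=\epsilon_tE_y$ and $D_z=\epsilon_tE_z$. The constants $\epsilon_t$
and $\epsilon_{00}$ are positive. With $k_0=\omega/c$ we define
\begin{equation}
\tau=q^2-\epsilon_tk_0^2,\qquad \beta^2=s^2+\tau,\qquad
\alpha_0^2=Q^2-\epsilon_{00}k_0^2 .
\end{equation}
Only non--radiative modes ($\alpha_0>0$) with $\omega>0$ are considered.

In a film, $E_x$ is even or odd and it suffices to work on $0<y<d$. The
half space is taken as $y<d$. We call these three cases {\it sectors} and
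treat them together by means of
\begin{equation}
b(\alpha)=\left\{\begin{array}{l}\alpha\tanh\alpha d\\
\alpha\coth\alpha d\\ \alpha\end{array}\right.\qquad
u(y)=\left\{\begin{array}{ll}\cosh\beta y/\cosh\beta d&\mbox{(even)}\\
\sinh\beta y/\sinh\beta d&\mbox{(odd)}\\
\exp\beta(y-d)&\mbox{(half space).}\end{array}\right.
\end{equation}
The symbol $b$ without argument means $b(\beta)=u'(d)$.

The anisotropy is contained in the single function
$p=D_x-\epsilon_tE_x$. We regard $p$ as a source in an isotropic slab and
compute the field it produces. Put $E_\parallel=(qE_x+sE_z)/Q$ and
$E_\perp=(sE_x-qE_z)/Q$. Since $\epsilon_t\nabla\cdot{\bf E}=-iqp$,
Maxwell's equations in the film give
\begin{equation}\label{wave}
(\beta^2-\partial_y^2)E_\parallel=-\frac{q\beta^2}{Q\epsilon_t}\,p,\quad
(\beta^2-\partial_y^2)E_\perp=\frac{sk_0^2}{Q}\,p,\quad
(\beta^2-\partial_y^2)E_x=-\frac{\tau}{\epsilon_t}\,p .
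\end{equation}
Matching the tangential fields to the decaying exterior solution requires
\begin{equation}\label{match}
E_\parallel'+r_\parallel E_\parallel=0,\qquad
E_\perp'+\alpha_0E_\perp=0,\qquad
r_\parallel=\frac{\epsilon_{00}\beta^2}{\epsilon_t\alpha_0}
\end{equation}
at $y=d$.

For $\beta>0$, let $G_r$ be the inverse of $\beta^2-\partial_y^2$ with the
condition $f'(d)+rf(d)=0$. Thus $G_\infty$ belongs to $f(d)=0$. Integration
by parts gives $(G_\infty g)'(d)=-\langle u|g\rangle$, and therefore
\begin{equation}\label{green}
G_r=G_\infty+\frac{|u\rangle\langle u|}{b+r}.
\end{equation}
From $E_x=(qE_\parallel+sE_\perp)/Q$ and
$q^2\beta^2-\epsilon_ts^2k_0^2=Q^2\tau$ we obtain $E_x=Kp$ with
\begin{eqnarray}
K&=&\frac{s^2k_0^2}{Q^2}\,G_{\alpha_0}
-\frac{q^2\beta^2}{Q^2\epsilon_t}\,G_{r_\parallel}
\;=\;-\frac{\tau}{\epsilon_t}\,G_\infty-\zeta\,|u\rangle\langle u|,
\label{K}\\[2mm]
\zeta&=&\frac{1}{Q^2}\left[
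\frac{q^2}{\epsilon_tb/\beta^2+\epsilon_{00}/\alpha_0}
-\frac{s^2k_0^2}{b+\alpha_0}\right].\label{zeta}
\end{eqnarray}
If $p=0$ and $\beta>0$, the whole field vanishes.

The self--adjoint operator $K$ is non--decreasing in $\omega$. To see this,
note that $G_{\alpha_0}$ and $\beta^2G_{r_\parallel}/\epsilon_t$ are the
inverses of the operators with the positive quadratic forms
\[
\int(|f'|^2+\beta^2|f|^2)\,dy+\alpha_0|f(d)|^2,\qquad
\epsilon_t\!\int\Big(\frac{|f'|^2}{\beta^2}+|f|^2\Big)dy
+\frac{\epsilon_{00}}{\alpha_0}|f(d)|^2 .
\]
The first form decreases with $\omega$ and the second increases. Both terms
in the first expression (\ref{K}) are thus non--decreasing. Moreover,
$K\le0$ at $\omega=0$.

We also admit covers made of an ideal metal. Then (\ref{match}) is replaced
by $E_\parallel=E_\perp=0$, and the two forms are restricted to $f(d)=0$.
The above holds with $\zeta=0$, and all conditions on $\alpha_0$ are to be
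omitted.

\section{CDW Response at Zero Temperature}

We use the dielectric tensor given as equation (5) in [4], with the
correction factors $\eta$ and $\eta_1$ at their long wave length value
of unity and the lattice term absorbed in $\epsilon_\Delta$. In real space
it reads
\begin{eqnarray}
&&D_x=\epsilon_\Delta E_x+P,\qquad
(\Omega^2-\omega^2-c_t^2\partial_y^2)P=\epsilon_\Delta\omega_{LO}^2E_x,
\label{phason}\\[1mm]
&&\Omega^2=\omega_0^2+c_l^2q^2+c_t^2s^2 .\nonumber
\end{eqnarray}
Here $P$ is proportional to the CDW phase, $c_l>0$ and $c_t>0$ are the
phason velocities, and $\epsilon_\Delta>\epsilon_t$. The spectra of [4]
belong to $c_l=c_t=0$. For $c_t>0$ a boundary condition on the phase is
needed. The gradient energy together with a surface pinning energy
proportional to $\rho|P(d)|^2$ leads to
\begin{equation}\label{abc}
P'(d)+\rho P(d)=0,\qquad \rho\ge0 .
\end{equation}
An unpinned surface has $\rho=0$. We write $A\ge0$ for $-\partial_y^2$ with
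condition (\ref{abc}), so that $G_\rho=(A+\beta^2)^{-1}$.

It is convenient to introduce $\bar\epsilon=\epsilon_\Delta-\epsilon_t$,
$w^2=\epsilon_\Delta\omega_{LO}^2/\bar\epsilon$, and
\begin{equation}\label{par}
\lambda=\frac{\omega^2-\Omega^2}{c_t^2},\quad
\nu^2=\frac{w^2}{c_t^2}-\lambda,\quad
a^2=s^2+\frac{\epsilon_\Delta}{\epsilon_t}\tau,\quad
M^2=\frac{\epsilon_\Delta}{\epsilon_t}\,\frac{\omega_{LO}^2}{c_t^2}\,\tau .
\end{equation}
The quantities $a^2$ and $M^2$ may be negative when $\tau<0$.

Let $\omega_w$ be the lowest frequency at which one of $\alpha_0$, $\beta$,
$\nu$ vanishes, and take $\omega<\omega_w$. With $p=\bar\epsilon E_x+P$,
equation (\ref{phason}) becomes $c_t^2(A+\nu^2)P=w^2p$. Inserting
$E_x=(p-P)/\bar\epsilon$ into $E_x=Kp$ shows that the modes are exactly the
non--zero solutions of $Tp=0$, where
\begin{equation}\label{T1}
T(\omega)=\frac{1}{\bar\epsilon}
\left[1-\frac{w^2}{c_t^2}(A+\nu^2)^{-1}\right]-K .
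\end{equation}
We now use (\ref{green}) to express $G_\infty$ by $G_\rho$. This gives the
central formula
\begin{equation}\label{T2}
T=T_0(A)-\mu\,|u\rangle\langle u|,\qquad
\mu=\frac{\tau}{\epsilon_t(b+\rho)}-\zeta ,
\end{equation}
in which
\begin{eqnarray}
T_0(X)&=&\frac{X-\lambda}{\bar\epsilon(X+\nu^2)}
+\frac{\tau}{\epsilon_t(X+\beta^2)}
=\frac{F(X)}{\bar\epsilon(X+\nu^2)(X+\beta^2)},\label{T0}\\[2mm]
F(X)&=&(X-\lambda)(X+\beta^2)+\frac{\bar\epsilon\tau}{\epsilon_t}(X+\nu^2)
\label{F1}\\
&=&(X-\lambda)(X+a^2)+M^2\;\equiv\;(X+\alpha_1^2)(X+\alpha_2^2).
\label{F2}
\end{eqnarray}
For every direction of propagation, the surface thus acts as a
perturbation of rank one.

\subsection{Bulk Continuum}

Eliminating $E_x$ from (\ref{wave}) and (\ref{phason}) gives
$F(-\partial_y^2)P=0$ at all frequencies. Bulk waves with transverse wave
number $k$ therefore obey $F(k^2)=0$.

At fixed $k$, $c_t^2F(k^2)$ is a quadratic polynomial in $\omega^2$ with
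positive leading coefficient. It is positive at $\omega=0$ and equals
$-(k^2+s^2)\omega_{LO}^2$ at $\omega^2=\Omega^2+c_t^2k^2+\omega_{LO}^2$.
Its lower root $\omega_-^2(k)$ is hence positive and continuous in $k$. It
tends to infinity with $k$, since $F\sim k^4$ at bounded $\omega$. We
denote the minimum of $\omega_-(k)$ by $\omega_e$ and its position by
$k_*\ge0$. Below this band edge, $F(X)>0$ for all $X\ge0$. At and above it,
$F$ has a zero $X\ge0$.

Three properties of the edge will be needed. First,
\begin{equation}\label{bounds}
\omega_e^2\le\Omega^2+\omega_{LO}^2<\Omega^2+w^2,\qquad
\epsilon_t\omega_e^2\le c^2Q^2 .
\end{equation}
The first bound was just shown. If the second failed, $\beta$ would vanish
below the edge, and (\ref{F1}) would give
$F(0)=-\bar\epsilon s^2\nu^2/\epsilon_t\le0$ there. It follows that
\begin{equation}
\omega_*=\min(\omega_e,\;cQ/\sqrt{\epsilon_{00}})\le\omega_w .
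\end{equation}
For a metal cover, $\omega_*=\omega_e$. Second,
\begin{equation}\label{tau}
\tau(\omega_e)>0\quad\mbox{if}\quad c^2q^2>\epsilon_t\Omega^2 .
\end{equation}
Indeed, at $\tau=0$ one then has $\lambda>0$, so that
$F=(X-\lambda)(X+s^2)$ is already negative for small $X>0$. Third, if
$k_*>0$, then $k_*^2$ is a double zero of $F$ at $\omega_e$. By (\ref{F2}),
$M^2=(k_*^2+a^2)^2$. This forces $\tau>0$, and
\begin{equation}\label{edge}
k_*^2=M-a^2,\qquad \lambda=2M-a^2\qquad(\omega=\omega_e).
\end{equation}
A minimum at finite $k_*$ arises because modulation across the chains
lowers the Coulomb energy but costs elastic energy.

\subsection{Counting of Modes}

Let $\omega<\omega_w$ for a film and $\omega<\omega_*$ for the half space.
{\it In each sector, the number of modes with frequency below $\omega$
equals the number of negative eigenvalues of $T(\omega)$.}

For the proof, observe that the essential spectrum of $T$ is positive. In a
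film, $T-1/\bar\epsilon$ is compact. In the half space, $T_0(A)$ has a
positive lower bound and the remainder has rank one. The min--max values
$\sigma_n(\omega)$ of $T$ [14] are therefore eigenvalues whenever they are
not positive. They are continuous in $\omega$, and they are positive at
$\omega=0$ by (\ref{T1}) and $K\le0$.

The first term of (\ref{T1}) decreases strictly with $\omega$ and $-K$ does
not increase. If $T(\omega)\le0$ on an $n$--dimensional subspace, then
$T(\omega')<0$ on this subspace for all $\omega'>\omega$. Each $\sigma_n$
thus has at most one zero and is negative beyond it. These zeros are the
modes, which proves the rule.

\section{Spectra at Zero Temperature}

We call a mode a {\it surface mode} if all partial waves $\exp(\pm\alpha y)$
that it contains inside the CDW have ${\rm Re}\,\alpha>0$. In the half
space this just means that the field decays into the bulk.

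\subsection{Surface Phason--Polaritons}

Every mode below $\omega_*$ is a surface mode, because $\beta$, $\alpha_1$,
and $\alpha_2$ can then all be chosen with positive real part.

There are no surface modes at $\omega\ge\omega_e$. Here one zero of $F$ is
non--negative and the other is real. In a surface mode, $P$ would have to
be a single $\cosh$, $\sinh$, or exponential with real $\alpha>0$. This
violates (\ref{abc}), since $b(\alpha)+\rho>0$. Hence $P=E_x=p=0$. The
remaining field vanishes if $\beta^2>0$ and does not decay if
$\beta^2\le0$.

Below $\omega_*$, $T_0(A)$ is positive and we can define
\begin{equation}
I(\omega)=\langle u|T_0(A)^{-1}|u\rangle>0 .
\end{equation}
By (\ref{T2}), $T$ is positive for $\mu I<1$, has a simple zero eigenvalue
for $\mu I=1$, and has exactly one negative eigenvalue for $\mu I>1$. The
counting rule gives our first result.

\medskip
\noindent
(A) {\it For all $q$, $s$, $d$, and $\rho$, each sector has at most one
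surface mode. It exists if and only if $\mu I>1$ at all frequencies
sufficiently close to $\omega_*$ from below. Its frequency $\omega_s$ is
the only solution of $\mu I=1$ below $\omega_*$.}
\medskip

The function $I$ is elementary. Let $[f]$ denote the kernel of $f(A)$ at
$y=y'=d$. Equation (\ref{green}) gives
$[(X+\alpha^2)^{-1}]=1/(b(\alpha)+\rho)$ and $u(y)=(b+\rho)G_\rho(y,d)$.
Hence
\begin{equation}\label{Irat}
I=\bar\epsilon\,(b+\rho)^2
\left[\frac{X+\nu^2}{(X+\beta^2)F(X)}\right].
\end{equation}
Using (\ref{F1}) and partial fractions, we find
$\tau I/\epsilon_t=(b+\rho)-(b+\rho)^2J$, where
\begin{equation}\label{J}
J=\left[\frac{X-\lambda}{F(X)}\right]
=\frac{1}{\alpha_1^2-\alpha_2^2}\left(
\frac{\lambda+\alpha_1^2}{b(\alpha_1)+\rho}
-\frac{\lambda+\alpha_2^2}{b(\alpha_2)+\rho}\right).
\end{equation}
For $\tau\ne0$, define $r$ by $\zeta=\tau/[\epsilon_t(b+r)]$. According to
(\ref{green}) and (\ref{K}), this means $E_x'+rE_x=0$ at the surface. One
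has $r=r_\parallel$ for $s=0$ and $r=\infty$ for a metal. Then
\begin{equation}\label{disp}
\mu=\frac{\tau\,(r-\rho)}{\epsilon_t(b+\rho)(b+r)},\qquad
1-\mu I=\frac{b+\rho}{b+r}\,\big(1+(r-\rho)J\big).
\end{equation}
The dispersion relation is thus $1+(r-\rho)J=0$, or $J=0$ for a metal.

\subsection{Half Space}

For $b=\beta$, the identity
$k_0^2(\epsilon_t\alpha_0+\epsilon_{00}\beta)
=(\alpha_0+\beta)(Q^2-\alpha_0\beta)$ turns (\ref{zeta}) into
$\zeta=(\alpha_0\beta-s^2)/(\epsilon_t\alpha_0+\epsilon_{00}\beta)$.
Consequently,
\begin{equation}\label{mu0}
\mu=\frac{\epsilon_{00}\tau\beta-\epsilon_ts^2(\alpha_0-\beta)}
{\epsilon_t\beta\,(\epsilon_t\alpha_0+\epsilon_{00}\beta)}
\qquad(\rho=0).
\end{equation}
The sign of $\mu$ at the band edge decides on the existence of the mode.

\medskip
\noindent
(B) {\it Let $\alpha_0$ and $\beta$ be positive at $\omega_e$, and let
$\rho=0$ or $k_*>0$. The half space has a surface mode if and only if
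$\mu(\omega_e)>0$. For an unpinned surface under a dielectric, this
condition is}
\begin{equation}\label{crit}
\epsilon_{00}\,\tau\beta>\epsilon_t\,s^2(\alpha_0-\beta)
\qquad\mbox{at }\ \omega=\omega_e .
\end{equation}

To prove (B), expand $u$ in the eigenfunctions of $A$. They are
proportional to $k\cos k(d-y)+\rho\sin k(d-y)$, and one gets
\begin{equation}\label{Iint}
I=\frac{2}{\pi}\int_0^\infty\frac{k^2}{k^2+\rho^2}\,
\frac{(\beta+\rho)^2}{(k^2+\beta^2)^2}\,\frac{dk}{T_0(k^2)} .
\end{equation}
At $\omega_e$, $T_0(k^2)$ vanishes at least quadratically at $k=k_*$, where
the weight is positive by assumption. Thus $I\to\infty$ for
$\omega\to\omega_e$. By (A), this settles the cases $\mu(\omega_e)\ne0$.

If $\mu(\omega_e)=0$, then $\mu=O(\omega_e-\omega)$. From (\ref{T0}),
$\partial T_0/\partial\omega<0$, so that $T_0\ge C(\omega_e-\omega)$ with
$C>0$ for bounded $k$. At large $k$, $T_0$ stays away from zero. The ratio
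$\mu/T_0$ is therefore bounded, and it tends to zero for $k\ne k_*$.
Dominated convergence gives $\mu I\to0$, so there is no mode. This
completes the proof.

Along the chains, (\ref{crit}) reduces to $\tau>0$. In view of (\ref{tau}),
an unpinned surface with $\epsilon_{00}\le\epsilon_t$ carries the mode for
{\it all}
\begin{equation}\label{qc}
|q|>\frac{\omega_0}{\sqrt{c^2/\epsilon_t-c_l^2}}\qquad(s=0).
\end{equation}
Here and below the phason velocities are taken to be small compared with
the light velocities. For arbitrary $s$ and $\epsilon_{00}$, the mode
exists at an unpinned surface whenever
\begin{equation}\label{suff}
c^2q^2>\epsilon_*\,\omega_e^2,\qquad
\epsilon_*=\max\left(\epsilon_{00},\;
\epsilon_t\,\frac{\epsilon_t+\epsilon_{00}}{2\epsilon_{00}}\right).
\end{equation}
Indeed, (\ref{suff}) makes $\tau$, $\beta$, and $\alpha_0$ positive. For
$\epsilon_{00}\ge\epsilon_t$ the right side of (\ref{crit}) is not
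positive. For $\epsilon_{00}<\epsilon_t$, (\ref{suff}) says
$2\epsilon_{00}\tau>\epsilon_t(\alpha_0^2-\beta^2)$, and multiplication by
$\beta(\alpha_0+\beta)>2s^2$ gives (\ref{crit}). By (\ref{bounds}),
$c^2q^2>\epsilon_*(\Omega^2+\omega_{LO}^2)$ is already sufficient. The
branch thus extends to arbitrarily large $q$ for every $\epsilon_{00}$ and
every $c_t>0$.

For $\rho=0$ we put $S=\alpha_1+\alpha_2$ and $\Pi=\alpha_1\alpha_2$, both
positive. Equation (\ref{J}) gives $J=(\Pi-\lambda)/(S\Pi)$. Together with
(\ref{F2}), the mode is determined by
\begin{equation}\label{alg}
S\,\Pi=r(\lambda-\Pi),\qquad \Pi^2=M^2-\lambda a^2,\qquad
S^2=a^2-\lambda+2\Pi .
\end{equation}
Under a metal the first equation becomes $\lambda=\Pi$, and hence
\begin{equation}\label{metal}
\lambda^2+a^2\lambda=M^2,\qquad\lambda>0 .
\end{equation}
In this case $\mu=\tau/(\epsilon_t\beta)$. A mode needs $\tau>0$ and
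$\lambda>0$, which implies $c^2q^2>\epsilon_t\Omega^2$. By (\ref{tau}) and
(B) this inequality is also sufficient. With
$v=\epsilon_\Delta c_t^2/c^2<1$ and
$a_0^2=\epsilon_\Delta(q^2/\epsilon_t-\Omega^2/c^2)$, the shift
$\delta=\omega_s^2-\Omega^2$ is the positive root of
\begin{equation}\label{quad}
(1-v)\,\delta^2+\left[c_t^2(s^2+a_0^2)+v\,\omega_{LO}^2\right]\delta
=c_t^2a_0^2\,\omega_{LO}^2 .
\end{equation}
This closed form includes retardation and holds for all directions.

The local results are contained in (\ref{alg}). Its first equation can be
rearranged to
\begin{equation}
\alpha_1+r=\frac{r\,(a^2-\alpha_1^2)}{\alpha_2(\alpha_1+\alpha_2)} .
\end{equation}
For $c_t\to0$ at fixed $\omega\ne\Omega$, $|\alpha_2|$ grows like $1/c_t$
and the right side is $O(c_t^2)$. The limit $\alpha_1+r=0$ is, for $s=0$,
the half space form of equation (14) in [4]. The branch of [4] lies above
$\omega_e$. It therefore persists as a narrow resonance which leaks into
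bulk phasons, as in [10]. The new branch escapes this limit because it
moves towards $\Omega$ when $c_t\to0$. As a further check, (\ref{crit})
with an equality sign and $a^2=0$, which is the band edge without phasons,
reproduces the limiting angle of Dyakonov waves, equation (20) in [6].

\subsection{Films of Finite Thickness}

If the half space has a surface mode, a sufficiently thick film has exactly
two, and both tend to the half space frequency. This is because
$b(\alpha)\to\alpha$ for $d\to\infty$, locally uniformly in
${\rm Re}\,\alpha>0$. By (\ref{Irat}), $\mu I$ then converges to its half
space value at each $\omega<\omega_*$, and that value passes from below 1
to above 1 at $\omega_s$.

For unpinned surfaces, the dependence on thickness can be stated exactly.

\medskip
\noindent
(C) {\it Let $\rho=0$ and $k_*>0$, and let $\alpha_0>0$ and
$0<r\le\infty$ at $\omega_e$. With $\theta=2k_*d$, the even (upper signs)
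or odd (lower signs) surface mode exists if and only if}
\begin{equation}\label{film}
M\theta\pm(M+2k_*^2)\sin\theta>\frac{2k_*^3}{r}\,(1\mp\cos\theta)
\qquad\mbox{at }\ \omega=\omega_e .
\end{equation}

Under these assumptions $\tau>0$, $\mu>0$, and $\omega_e<\omega_w$, so the
counting rule applies at $\omega_e$ itself. Suppose first that
$\cos\theta\ne\pm1$ for the sign in question. Then $k_*^2$ is not an
eigenvalue of $A$, and $T_0(A)$ is still positive. By (\ref{disp}), the mode
exists exactly when $J<-1/r$. At the edge $\alpha_1^2=\alpha_2^2=-k_*^2$,
so (\ref{J}) is the derivative of $(\lambda+\alpha^2)/b(\alpha)$ with
respect to $\alpha^2$. We insert $b(ik)=-k\tan kd$ or $k\cot kd$, and
$\lambda-k_*^2=M$. This gives
\begin{equation}
J=-\frac{M\theta\pm(M+2k_*^2)\sin\theta}{2k_*^3\,(1\mp\cos\theta)},
\end{equation}
and hence (\ref{film}). In the remaining case $A$ has an eigenfunction
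$\phi$ with eigenvalue $k_*^2$. It satisfies
$\langle u|\phi\rangle=b\,\phi(d)/(k_*^2+\beta^2)\ne0$, so that
$\langle\phi|T|\phi\rangle=-\mu|\langle u|\phi\rangle|^2<0$. The mode
exists, and (\ref{film}) holds as well. This proves (C).

Since $k_*^2<M$, the left side of (\ref{film}) exceeds $M(\theta-3)$ and
the right side is at most $4Mk_*/r$. Both modes are therefore present for
\begin{equation}\label{dmin}
d\ge\frac{2}{r}+\frac{3}{2k_*} .
\end{equation}
Between metal covers the even mode exists at every thickness, because
$\sin\theta>0$ for $0<\theta<3$.

\subsection{Guided Waves}

Between $\omega_e$ and $\omega_w$ the modes of a film are guided waves.
This range contains the part of region I of [4] above the band edge. In
that region the local theory has infinitely many modes below any given
frequency. For $c_t>0$ their number is finite.

Let $k_-$ and $k_+$ be the end points of the interval of $k\ge0$ on which
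$F(k^2)<0$:
\begin{equation}
k_\pm^2=\max\left(0,\;\frac{\lambda-a^2}{2}
\pm\frac12\sqrt{(\lambda+a^2)^2-4M^2}\right).
\end{equation}
For $\rho=0$ the eigenvalues of $A$ in both sectors together are
$(j\pi/2d)^2$ with $j=0,1,2,\ldots$. The number of negative eigenvalues of
$T_0(A)$ thus differs from $2d(k_+-k_-)/\pi$ by at most one. The rank one
term changes it by at most one per sector. The total number $N(\omega)$ of
modes below $\omega$ therefore obeys
\begin{equation}\label{count}
\left|N(\omega)-\frac{2d}{\pi}(k_+-k_-)\right|\le3,
\qquad \omega_e<\omega<\omega_w ,
\end{equation}
uniformly in thickness, direction, and material constants. By (A), at most
two modes lie below $\omega_e$. The accumulation of guided waves at the
pinning frequency is thus removed.

\subsection{Neglect of Retardation}

For $c\to\infty$ all arguments remain valid with $k_0=0$. The parameters
become independent of frequency:
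\begin{equation}
a^2=s^2+\frac{\epsilon_\Delta}{\epsilon_t}q^2,\qquad
M=\sqrt{\frac{\epsilon_\Delta}{\epsilon_t}}\,\frac{\omega_{LO}|q|}{c_t},
\qquad r=\frac{\epsilon_{00}}{\epsilon_t}Q .
\end{equation}
The local theory has no surface mode in this limit. By (B), the unpinned
half space has one for every wave vector with $q\ne0$. The usual situation
is $M>a^2$, i.e., $k_*>0$. Then (B) and (\ref{disp}) show that the mode
survives surface pinning if and only if $\rho<r$. Under a metal it survives
for every finite $\rho$.

For $\rho=0$, the last two equations (\ref{alg}) give $\Pi+a^2=R$ with
$R=\sqrt{M^2+a^2S^2}$. The exact solution in parametric form is
\begin{equation}\label{param}
\lambda=2R-a^2-S^2,\qquad r=S\,\frac{R-a^2}{R-S^2} .
\end{equation}
For $a^2\ll M$ and $r\ll k_*$ this yields $S\simeq r$ and
$\omega_e^2-\omega_s^2\simeq c_t^2r^2$. The binding is then weak, with a
penetration depth $2/r$.

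The opposite limit $r\gg k_*$ is realized by a metal. For $a^2\ll M$,
equations (\ref{edge}) and (\ref{metal}) give
\begin{equation}\label{half}
\omega_s^2-\Omega^2\simeq
c_t\,\omega_{LO}\sqrt{\frac{\epsilon_\Delta}{\epsilon_t}}\;|q|
\simeq\frac12\,(\omega_e^2-\Omega^2),\qquad
\alpha_{1,2}\simeq k_*e^{\pm i\pi/3}.
\end{equation}
When $\Omega$ is negligible, the surface mode lies at $1/\sqrt2$ of the
lowest bulk frequency and disperses as $\sqrt{|q|}$. Its field oscillates
while it decays, like the ghost waves of biaxial crystals [16]. The limit
(\ref{half}) has a mechanical counterpart. The same boundary value problem
describes a beam on an elastic foundation, whose buckling load is halved by
a free end [17].

As an illustration, take $\omega_{LO}=10^{13}\,{\rm s}^{-1}$,
$\Omega=10^{11}\,{\rm s}^{-1}$, $c_t=10^5\,{\rm cm/s}$,
$\epsilon_\Delta/\epsilon_t=100$, $q=10^3\,{\rm cm}^{-1}$, and $s=0$. Then
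$k_*\simeq10^6\,{\rm cm}^{-1}$. Since $k_*\gg q$, the smallness of $c_lq$
does not justify the neglect of dispersion across the chains. The band edge
is at $1.7\times10^{11}\,{\rm s}^{-1}$. Under a metal the surface mode is
at $1.4\times10^{11}\,{\rm s}^{-1}$ and penetrates about 20\,nm. Under a
dielectric with $\epsilon_{00}=\epsilon_t/10$ it penetrates 0.2\,mm and
could hardly be resolved from the edge. As in any continuum theory, the
results apply to a real crystal only while the wave lengths involved
exceed the microscopic lengths.

\section{Spectra at Finite Temperatures}

We describe thermally excited quasi--particles as in equations (25) and (29)
of [4], i.e., by local conductivities and without diffusion. The material
constants take their values at the given temperature, and
\begin{equation}
D_x=\epsilon_\Delta\Big(1+\frac{i\omega_l}{\omega}\Big)E_x+P,\quad
\epsilon_t\to\epsilon_t\Big(1+\frac{i\omega_t}{\omega}\Big),\quad
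c_t^2\lambda=\omega^2+i\gamma_0\omega-\Omega^2 .
\end{equation}
Here $\omega_l$ and $\omega_t$ are the dielectric relaxation frequencies
along and across the chains, and $\gamma_0$ is the direct phason damping.
The counting rule does not apply in the presence of losses, but the
dispersion relation is algebraic and carries over.

Consider the strongly bound mode at an unpinned, metal covered surface.
For $P=\sum_iC_i\exp\alpha_i(y-d)$, the conditions $P'(d)=0$ and $E_x(d)=0$
read $\sum_i\alpha_iC_i=0$ and $\sum_i(\lambda+\alpha_i^2)C_i=0$. They give
$\lambda=\alpha_1\alpha_2$ for complex parameters too. For $s=0$ and
$c\to\infty$, equation (\ref{metal}) is therefore replaced by
\begin{equation}\label{lossy}
\Big(1+\frac{i\omega_t}{\omega}\Big)\lambda^2
+\Big(1+\frac{i\omega_l}{\omega}\Big)a^2\lambda=M^2 ,
\end{equation}
where $a$ and $M$ keep their loss--free meaning. The root $\omega_s$ is
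simple. For weak losses it moves continuously to $\omega_s-i\Gamma$, and
${\rm Re}\,\alpha_{1,2}$ stay positive.

Linearization of (\ref{lossy}) changes $\lambda$ by
$-i\lambda(\omega_t\lambda+\omega_la^2)/[\omega_s(2\lambda+a^2)]$. With
$f=(\omega_s^2-\Omega^2)/\omega_{LO}^2$, equation (\ref{metal}) gives
$a^2/\lambda=f/(1-f)$. To first order in the losses we obtain
\begin{equation}\label{gamma}
\Gamma=\frac{\gamma_0}{2}+\Big(1-\frac{\Omega^2}{\omega_s^2}\Big)
\frac{f\,\omega_l+(1-f)\,\omega_t}{2\,(2-f)} .
\end{equation}
The relaxation along the chains, which governs the damping of the modes in
[4], enters with the weight $f$. In the above example $f\simeq10^{-4}$. The
reason is that the electric field of the mode points almost entirely across
the chains. For the same reason $\omega_t$ must be kept even when
$\omega_t\ll\omega_l$.

\section{Summary}

With the phason dispersion retained, the polariton problem of a CDW film
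reduces to a bulk operator and one surface term of rank one per sector.
This holds with retardation and for all directions of propagation. It
limits the number of strictly bound surface modes to one for a half space
and two for a film, and it leads to the exact existence conditions
(\ref{crit}) and (\ref{film}). The surface branch obtained in this way
lies below the bulk continuum. It is not confined to a finite band of wave
numbers and needs neither $\epsilon_t>\epsilon_{00}$ nor retardation. Under
a metal it is given by (\ref{quad}), is well separated from the bulk modes
at long wave lengths, and is little affected by quasi--particle conduction
along the chains. The guided waves below a given frequency are finite in
number and are counted by (\ref{count}).

\newpage

{\large \bf References}

\begin{description}
\item [1] Lee P.A., Rice T.M., Anderson P.W., {\it Solid State Commun.}
{\bf 14}, 703 (1974)

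\item [2] Gr\"uner G., {\it Rev. Mod. Phys.} {\bf 60}, 1129 (1988)

\item [3] Artemenko S.N., Wonneberger W., {\it J. Phys. I France} {\bf 6},
2079 (1996)

\item [4] Wonneberger W., Lamche R., {\it Surface Phason--Polaritons in
Charge Density Wave Films}, arXiv:cond-mat/9708019 (1997)

\item [5] Dyakonov M.I., {\it Sov. Phys. JETP} {\bf 67}, 714 (1988)

\item [6] Golenitskii K.Yu., {\it Anisotropic surface polaritons at
isotropic--uniaxial interface: an exact algebraic solution},
arXiv:2402.05537 (2024)

\item [7] \'Alvarez-P\'erez G., Voronin K.V., Volkov V.S.,
Alonso-Gonz\'alez P., Nikitin A.Y., {\it Phys. Rev. B} {\bf 100}, 235408
(2019)

\item [8] Darinskii A.N., Shuvalov A.L., {\it Phys. Rev. A} {\bf 102},
033515 (2020)

\item [9] Pekar S.I., {\it Sov. Phys. JETP} {\bf 6}, 785 (1958)

\item[10] Maradudin A.A., Mills D.L., {\it Phys. Rev. B} {\bf 7}, 2787
(1973)

\item[11] Yan W., Wubs M., Mortensen N.A., {\it Phys. Rev. B} {\bf 86},
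205429 (2012)

\item[12] Giuliani G.F., Quinn J.J., {\it Phys. Rev. Lett.} {\bf 51}, 919
(1983)

\item[13] Zhou X.-H. et al., {\it Surface Ferron Excitations in
Ferroelectrics and Their Directional Routing}, arXiv:2212.01047 (2022)

\item[14] Reed M., Simon B., {\it Methods of Modern Mathematical Physics
IV: Analysis of Operators}, Ch. XIII, Academic Press (1978)

\item[15] Simon B., {\it Ann. Phys. (N.Y.)} {\bf 97}, 279 (1976)

\item[16] Narimanov E.E., {\it Adv. Photonics} {\bf 1}, 046003 (2019)

\item[17] Het\'enyi M., {\it Beams on Elastic Foundation}, University of
Michigan Press (1946)
\end{description}

\end{document}
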